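\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Bl}{\mathsf{Bl}}
\DeclareMathOperator{\BlGen}{\mathsf{BlGen}}
\DeclareMathOperator{\BlEx}{\mathsf{BlEx}}
\DeclareMathOperator{\DecGen}{\mathsf{DecGen}}
\DeclareMathOperator{\Rad}{\mathsf{Rad}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
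\newcommand{\rk}{\mathsf{k}}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1}}\end{center}}

\title{Block stratifications of flat families over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which stratifications of an affine scheme arise from counting geometric blocks in a flat family of finite-dimensional algebras. They are exactly those which arise from counting geometric points in the fibers of an affine \'etale morphism. No hypothesis on the base and no splitting hypothesis is needed. Over a noetherian base the possible strata are precisely the affine locally closed subsets, and over a domain Thiel's block divisors are precisely the proper closed subsets with affine complement. We also decide over which normal noetherian domains the atomic block structures can be prescribed freely, and we classify the possible pairs formed by the loci where simple modules, respectively blocks, are preserved.
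\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional algebra is a direct product of indecomposable algebras, its \emph{blocks}. When the algebra depends on parameters, blocks may merge at special values, and the parameter space falls into pieces on which nothing merges. Thiel \cite{Th2} studied these pieces for a finite flat algebra $A$ over a noetherian normal domain $R$, assuming that the generic fiber splits. He showed that they stratify $\Spec(R)$, that merging takes place along a Weil divisor, and that the blocks of every fiber can be read off from ``atomic'' block structures on the components of this divisor.

Two questions arise. What remains true without the hypotheses? And is this all that can be said, or are the stratifications coming from blocks more special? We answer both for the stratification by the number of blocks. The hypotheses can be dropped altogether, the strata satisfy a condition stronger than purity, and the stratifications which occur can be characterized exactly.

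\subsection{The setting}
Let $R$ be a commutative ring and let $A$ be an $R$-algebra which is finitely generated and projective as a module. We call such an algebra \emph{finite projective}. Over a noetherian ring or a domain this is the same as finite flat. We write $A^T=T\otimes_R A$ for a commutative $R$-algebra $T$, and $A(\fp)=A^{\rk(\fp)}$ for the fiber at $\fp\in\Spec(R)$. If $R$ is a domain, $K$ denotes its fraction field.

The \emph{geometric blocks} of $A(\fp)$ are the blocks of its extension to an algebraic closure of $\rk(\fp)$. Their number is denoted by $b_A(\fp)$. In the setting of \cite{Th2} this is just the number of blocks of $A(\fp)$, see Proposition \ref{normal}. The non-empty level sets of $b_A$, ordered by the value of $b_A$, form the \emph{block number stratification}.

For a (commutative) \'etale $R$-algebra $C$ we put $d_C(\fp)=\dim_{\rk(\fp)}C(\fp)$. We stress that $C$ need not be finite over $R$. For example, it can be the coordinate ring of an affine open subset of $\Spec(R)$.

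\subsection{Block number stratification}
Our main result is the following.

\begin{thm}\label{main}
Let $R$ be any commutative ring.
\begin{enumerate}
\item For every finite projective $R$-algebra $A$ there is an \'etale $R$-algebra $C$ with $d_C=2^{b_A}$.
\item For every \'etale $R$-algebra $C$ there is a finite free $R$-algebra $A$ with $b_A=1+d_C$. More precisely, for every field $k$ over $R$ the algebra $A^k$ is a product of local algebras, and $A^k/\Rad(A^k)\simeq k\times C^k$.
\end{enumerate}
Hence the block number stratifications of $\Spec(R)$ are exactly the stratifications by the level sets of the functions $d_C$.
\end{thm}

Part (a) is a standard consequence of the lifting of idempotents. The substance lies in part (b), which we prove by an explicit construction in \S\ref{construction}. The individual strata admit a description that mentions neither blocks nor \'etale algebras. We call a locally closed subset \emph{affine} if it is so with its reduced scheme structure.

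\begin{thm}\label{strata}
Let $R$ be any commutative ring.
\begin{enumerate}
\item For every finite projective $R$-algebra $A$ the function $b_A$ is lower semicontinuous, and its level sets are locally closed and affine.
\item Suppose that $R$ is noetherian, and let $Y\subseteq\Spec(R)$ be closed and irreducible with generic point $\eta$. For $r\geq1$, every irreducible component of $\{\fp\in Y\mid b_A(\fp)\leq b_A(\eta)-r\}$ has codimension at most $r$ in $Y$.
\item Suppose that $R$ is noetherian. Then every affine locally closed subset of $\Spec(R)$ is equal to $b_A^{-1}(2)$ for some finite free $R$-algebra $A$.
\end{enumerate}
\end{thm}

The bound in (b) is attained by $\prod_{i=1}^rR[t]/(t^2-x_it)$ over $R=k[x_1,\dots,x_r]$. The case $r=1$ gives purity in codimension one on every irreducible closed subset, normal or not. For non-split families, semicontinuity is obtained in \cite[\S1.7]{Th2} on the closed points of a scheme of finite type over an algebraically closed field. This is a special case of (a).

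\subsection{The block divisor}
For a domain $R$ we put
\[
\BlGen(A)=\{\fp\in\Spec(R)\mid b_A(\fp)=b_A((0))\},\qquad \BlEx(A)=\Spec(R)\setminus\BlGen(A).
\]
For normal $R$ and split $A^K$ these are the sets of \cite{Th2}, and $\BlEx(A)$ is the \emph{block divisor}.

\begin{thm}\label{divisor}
Let $R$ be a domain. A subset $U\subseteq\Spec(R)$ is of the form $\BlGen(A)$ for a finite projective $R$-algebra $A$ if and only if it is non-empty, open and affine. If $R$ is normal, $A$ can then be chosen finite free with split semisimple generic fiber.
\end{thm}

\subsection{An example}\label{cone}
Let $k$ be a field and let $R=k[x_0y_0,x_0y_1,x_1y_0,x_1y_1]$ be the coordinate ring of the cone over $\mathbb P^1\times\mathbb P^1$. It contains the planes $P_i=\{x_i=0\}$ and $Q_i=\{y_i=0\}$ for $i=0,1$. The complement of the prime divisor $P_0$ is not affine, since it meets $P_1$ in a punctured plane. So $P_0$ is not the block divisor of any algebra.

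Now let $Z$ be the cone over an irreducible curve of bidegree $(1,2)$. This curve is ample, so the complement of $Z$ is a $\mathbb G_m$-torsor over an affine surface, and thus affine. So $Z$ is a block divisor. But its class in $\mathsf{Cl}(R)=\mathbb Z^2/\mathbb Z(1,1)$ has infinite order and $\mathsf{Pic}(R)=0$, so $Z$ supports no non-zero Cartier divisor. Block divisors therefore lie strictly between Weil divisors and supports of effective Cartier divisors. In particular, they cannot in general be cut out by a single discriminant, not even locally.

\subsection{Atomic block structures}
Let $R$ be a noetherian normal domain and suppose that $A^K$ splits. Each $\fp$ determines a partition $\Bl_A(\fp)$ of the set of blocks of $A^K$, recording which of them merge at $\fp$. It is the meet of the partitions $\Bl_A(Z)$ at the generic points of the prime divisors $Z$ through $\fp$, see \cite[\S1.2]{Th2}. Proposition \ref{atomic} gives the form of this statement that needs neither normality nor splitting. Here we ask for a converse.

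An \emph{atomic datum} is a non-empty finite set $I$ together with a partition $\mathscr P_Z$ of $I$ for each prime divisor $Z$, almost all of these being discrete (that is, consisting of singletons). We say that $A$ \emph{realizes} the datum if $A^K$ splits and its blocks can be indexed by $I$ so that $\Bl_A(Z)=\mathscr P_Z$ for all $Z$.

\begin{thm}\label{data}
Let $R$ be a noetherian normal domain. An atomic datum is realized by a finite free algebra with split semisimple generic fiber whenever each $Z$ with non-discrete $\mathscr P_Z$ has affine complement. Moreover, every atomic datum over $R$ is realized if and only if every prime divisor of $\Spec(R)$ has affine complement.
\end{thm}

This applies to all regular domains, so over a polynomial ring there is no constraint beyond those found in \cite{Th2}.

\subsection{Blocks and decomposition matrices}
Let $\DecGen(A)$ be the locus where the decomposition map of Geck and Rouquier \cite{GR} induces a bijection between simple modules. For a finite free algebra with split fibers over a noetherian normal domain, it is a non-empty open set \cite[Theorem 2.3]{Th1} contained in $\BlGen(A)$ \cite[\S6.2]{Th2}. The problem of understanding the difference of these sets is posed in \cite[\S1.6]{Th2}. In this generality the answer is as follows.

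\begin{thm}\label{dec}
Let $R$ be a noetherian normal domain. A pair $(W,U)$ of subsets of $\Spec(R)$ equals $(\DecGen(A),\BlGen(A))$ for some finite free $R$-algebra $A$ with split fibers if and only if both sets are open, $\emptyset\neq W\subseteq U$, and $U$ is affine.
\end{thm}

In particular, the complement of $\DecGen(A)$ can be any proper closed subset.

\subsection{Open problems}
One might hope that affineness is also the only constraint on a whole stratification, or on an atomic datum. Both hopes fail, see Remark \ref{plane} and Example \ref{obstruction}. For stratifications Theorem \ref{main} is the correct statement. For atomic data over rings having a prime divisor with non-affine complement we have no general criterion. We also do not know whether the algebra in Theorem \ref{main}(b) can always be chosen commutative.

\subsection{Remark}
The closest earlier work is \cite{Th2}, which builds on the codimension one theorem of Bonnaf\'e and Rouquier \cite{BoR} and on Gabriel's semicontinuity theorem \cite{Ga}. The tools of \S\ref{specializations} are known. Schemes of idempotents and their \'etaleness are used, for example, by Behrend and Ronagh \cite[\S1]{BeR}. Affineness of the strata of an affine \'etale morphism goes back to Vasiu's work on Artin--Schreier stratifications, see \cite[\S4.2]{LV}. Theorem \ref{strata}(b) is of the same kind as Lazarsfeld's bound for higher ramification loci, see \cite{GL}. The algebra of Lemma \ref{small} is a non-commutative relative of the ring attached to a binary form $\ell_1^{w+1}\ell_2$ by Birch--Merriman and Nakagawa, see Wood \cite{Wo}. To our knowledge, the realization results (Theorems \ref{main}(b), \ref{strata}(c), \ref{divisor}, \ref{data} and \ref{dec}) are new.

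\section{Blocks of specializations}\label{specializations}

\standing{In this section, $A$ is a finite projective algebra over a commutative ring $R$.}

\subsection{The scheme of central idempotents}

\begin{prop}\label{etale}
The functor sending a commutative $R$-algebra $T$ to the set of central idempotents of $A^T$ is represented by an affine \'etale $R$-scheme $E_A$.
\end{prop}

\begin{proof}
The functor $T\mapsto A^T$ is represented by the symmetric algebra of the dual module of $A$. The central idempotents are defined by $e^2=e$ and by $ea=ae$, where $a$ runs through finitely many generators of $A$. So $E_A$ exists and is affine of finite presentation.

Let $\mathfrak n\subseteq T$ be an ideal with $\mathfrak n^2=0$. A central idempotent of $A^{T/\mathfrak n}$ lifts to an idempotent $e$ of $A^T$. The direct summand $P=eA^T(1-e)$ of the $T$-module $A^T$ vanishes modulo $\mathfrak n$, whence $P=\mathfrak nP=\mathfrak n^2P=0$. Likewise $(1-e)A^Te=0$, so $e$ is central. If $e'$ is a second central lift, then $e-e'=(e-e')^3=0$. Thus $E_A$ is formally \'etale.
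\end{proof}

A finite-dimensional algebra with $b$ blocks has $2^b$ central idempotents. So the coordinate ring $C$ of $E_A$ satisfies $d_C=2^{b_A}$, which proves Theorem \ref{main}(a). It also follows that $b_A$ is compatible with any change of the base ring.

\subsection{Affineness and purity}

\begin{proof}[Proof of Theorem \ref{strata}(a)]
Let $C$ be the coordinate ring of $X=E_A$. It suffices to prove the assertions for $d_C$. For $n\geq1$ let $F_n\subseteq X^n$ be the complement of all diagonals, the product being taken over $R$. As $X$ is \'etale and separated, the diagonals are open and closed. So $F_n$ is affine and \'etale over $R$. Its image is $\{d_C\geq n\}$, which is therefore open.

Let $Y$ be the closed set $\{d_C\leq n\}$ with its reduced structure, and let $Y_n=\{d_C=n\}$, an open subscheme of $Y$. The affine scheme $F=F_n\times_RY$ is \'etale over $Y$ with image $Y_n$. The symmetric group $\mathfrak S_n$ acts simply transitively on the geometric fibers of $F\to Y_n$. Hence the \'etale morphism $\mathfrak S_n\times F\to F\times_{Y_n}F$ is an isomorphism, and $F\to Y_n$ is a torsor. So $Y_n$ is the quotient of an affine scheme by a finite group, and is affine.
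\end{proof}

\begin{lem}\label{dimension}
Let $(O,\mathfrak m)$ be a noetherian local ring and let $Z\subseteq\Spec(O)$ be a non-empty closed subset with affine complement. Then $\dim Z\geq\dim O-1$.
\end{lem}

\begin{proof}
Since the complement is affine, $H^q_Z(O)=0$ for $q\geq2$. Since $H^q_Z(O)$ is supported on $Z$, Grothendieck's vanishing theorem gives $H^p_{\mathfrak m}(H^q_Z(O))=0$ for $p>\dim Z$. The spectral sequence $H^p_{\mathfrak m}(H^q_Z(O))\Rightarrow H^{p+q}_{\mathfrak m}(O)$ shows that $H^i_{\mathfrak m}(O)=0$ for $i>\dim Z+1$. But $H^{\dim O}_{\mathfrak m}(O)\neq0$. For both theorems on local cohomology see \cite[\S6.1]{BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}(b)]
Let $O$ be the local ring of $Y$ at the generic point of the component in question, and put
\[
Z_j=\{\fp\in\Spec(O)\mid b_A(\fp)\leq b_A(\eta)-j\},\qquad 0\leq j\leq r.
\]
Then $Z_0=\Spec(O)$, and $Z_r$ is the closed point. By part (a), applied to $A^O$, each $Z_j\setminus Z_{j+1}$ is affine. So Lemma \ref{dimension} gives $\dim Z_{j+1}\geq\dim Z_j-1$, and hence $\dim O\leq r$.
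\end{proof}

\subsection{Block structures}

The next statement sharpens the comparison of localizations and specializations in \cite[\S4]{Th2} for normal base rings.

\begin{prop}\label{normal}
Let $R$ be a normal domain and suppose that the block idempotents $(c_i)_{i\in I}$ of $A^K$ remain block idempotents over an algebraic closure of $K$. For $J\subseteq I$ put
\[
c_J=\sum_{i\in J}c_i,\qquad U_J=\{\fp\in\Spec(R)\mid c_J\in A_\fp\}.
\]
Then each $U_J$ is an affine open subset, and $E_A\simeq\coprod_{J\subseteq I}U_J$. In particular, for any field $k\supseteq\rk(\fp)$, reduction is a bijection from $\{c_J\mid\fp\in U_J\}$ to the set of central idempotents of $A^k$.
\end{prop}

\begin{proof}
Being affine and \'etale over a normal domain, $E_A$ is a finite disjoint union of integral affine schemes, each with one point in the generic fiber. By assumption this fiber consists of the $K$-rational points $c_J$. Let $E_J$ be the component containing $c_J$. The complement of the diagonal in $E_J\times_RE_J$ is \'etale over $R$ with empty generic fiber, so it is empty. Thus $E_J\to\Spec(R)$ is an \'etale monomorphism, that is, an open immersion. Its image contains $\fp$ if and only if $c_J$ extends to an $R_\fp$-point of $E_A$, which means $c_J\in A_\fp$.
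\end{proof}

In this situation $\Bl_A(\fp)$ denotes the partition of $I$ whose unions of members are the sets $J$ with $\fp\in U_J$. Its members correspond to the blocks of $A(\fp)$, and also to the geometric blocks. The \emph{meet} $\bigwedge$ of partitions is their finest common coarsening.

Now let $R$ be any noetherian domain and let $A^K$ be arbitrary. The generic fiber of $E_A$ is finite \'etale over $K$, so it is split by a finite Galois extension $L$. The integral closure $R'$ of $R$ in $L$ is a Krull domain by the Mori--Nagata theorem \cite[\S4.10]{HS}. Proposition \ref{normal} applies to $A^{R'}$ and gives a partition $\Bl_A(\fP)$ of the set of blocks of $A^L$ for each $\fP\in\Spec(R')$. The atomic description of \cite{Th2} carries over as follows.

\begin{prop}\label{atomic}
Let $\fP\in\Spec(R')$ lie over $\fp$. The members of $\Bl_A(\fP)$ correspond bijectively to the geometric blocks of $A(\fp)$, and
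\[
\Bl_A(\fP)=\bigwedge_{\fQ\subseteq\fP,\ \mathsf{ht}(\fQ)=1}\Bl_A(\fQ).
\]
\end{prop}

\begin{proof}
The first claim is Proposition \ref{normal}. As $R'$ is a Krull domain, $R'_\fP$ is the intersection of the $R'_\fQ$ in $L$. As $A$ is projective, $A^{R'_\fP}$ is the intersection of the $A^{R'_\fQ}$ in $A^L$. So $J$ is a union of members of $\Bl_A(\fP)$ if and only if it is a union of members of every $\Bl_A(\fQ)$.
\end{proof}

\section{Algebras with prescribed blocks}\label{construction}

We prove Theorem \ref{main}(b). The idea is to embed $\Spec(C)$ as an open subset into a finite $R$-scheme and to collapse the boundary to one extra block. The difficulty is to do this with an algebra that is flat over $R$. We first construct a multiplication which vanishes to high order along the boundary, and then transfer it to a free $R$-module.

For an $R$-module $N$ with an associative bilinear product, not necessarily having an identity, $R\oplus N$ denotes the algebra obtained by adjoining an identity.

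\subsection{A multiplication with small structure constants}

\begin{lem}\label{small}
Let $B\subseteq C$ be non-zero commutative rings and let $\fj\subseteq B$ be a finitely generated ideal. Suppose that $\fj C=C$ and that each element of $C$ is multiplied into $B$ by some power of $\fj$. Then for every $n\geq1$ there is a finite free $B$-module $M$ with an associative $B$-bilinear product $*$ such that:
\begin{enumerate}
\item $M*M\subseteq\fj^nM$.
\item $C\otimes_BM$ has an identity element, and it is the direct sum of $C\cdot1\simeq C$ and a nilpotent ideal.
\item The resulting projection $\chi\colon C\otimes_BM\to C$ maps $M$ into $\fj$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_1,\dots,f_m$ generate $\fj$ and choose $g_i\in C$ with $\sum_if_ig_i=1$. Choose $s\geq0$ with $\fj^sg_i\subseteq B$ for all $i$, and put $w=n+s$. Let $V=C^m$, let $f\colon V\to C$ be the linear form with coefficients $f_i$, and let $g=(g_1,\dots,g_m)\in V$. Then $f(g)=1$.

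Let $T=\bigoplus_{j=0}^wV^{\otimes j}$ be the tensor algebra of $V$ over $C$ modulo all degrees greater than $w$. We write $x_j$ for the component of degree $j$ of $x\in T$. For $j\geq1$ let $\partial\colon V^{\otimes j}\to V^{\otimes(j-1)}$ be the map which applies $f$ to the last factor. Consider the $C$-submodules
\[
\Lambda=\{x\in T\mid\partial x_j=0\text{ for }1\leq j\leq w\},\qquad
\Lambda'=\{a\in T\mid\partial a_j=a_{j-1}\text{ for }1\leq j\leq w\}.
\]
For $x\in T$ and $y\in\Lambda$ we have $\partial(xy)_j=y_0\,\partial x_j$. So $\Lambda$ is a graded subalgebra of $T$. It is the direct sum of $C\cdot 1$ and the nilpotent ideal formed by the positive degrees.

The element $1-g$ is a unit of $T$, and for $a\in T$ we have
\[
\partial\big(a(1-g)\big)_j=\partial(a_j-a_{j-1}\otimes g)=\partial a_j-a_{j-1}.
\]
Hence $a\mapsto a(1-g)$ is a $C$-linear bijection $\Lambda'\to\Lambda$. Pulling back the product of $\Lambda$, we obtain the associative product
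\[
a*b=a(1-g)b
\]
on $\Lambda'$. An element $a\in\Lambda'$ is determined by its top component through $a_j=\partial^{w-j}a_w$, and $a_w$ can be chosen freely. So we may identify $\Lambda'$ with $V^{\otimes w}$. Taking the component of degree $w$ of $a(1-g)b$, we find that the product becomes
\begin{equation}\label{product}
u*v=\sum_{j=0}^{w}\partial^{w-j}u\otimes\partial^{j}v\;-\;\sum_{j=0}^{w-1}\partial^{w-j}u\otimes g\otimes\partial^{j+1}v
\qquad(u,v\in V^{\otimes w}).
\end{equation}

Let $M$ be the $B$-span of the standard basis of $V^{\otimes w}$, and let $u,v$ be basis elements. Each term of the first sum in \eqref{product} involves $w$ applications of $\partial$, so its coordinates lie in $\fj^w$. Each term of the second sum involves $w+1$ applications of $\partial$ and a single factor $g$, so its coordinates lie in $\sum_i\fj^{w+1}g_i\subseteq\fj^{n+1}$. This proves (a). Part (b) holds because $C\otimes_BM=V^{\otimes w}\simeq\Lambda$. Finally, $\chi=\partial^w$, which gives (c).
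\end{proof}

\subsection{Passing to a free module}

\standing{In this subsection, $R$ is noetherian and $C$ is a non-zero \'etale $R$-algebra.}

By Zariski's main theorem \cite[Tag 00QB]{St} there is a finite $R$-subalgebra $B\subseteq C$ such that $\Spec(C)\to\Spec(B)$ is an open immersion. Let $\fj\subseteq B$ be an ideal defining the complement. Then $\fj C=C$, and $B_x=C_x$ for all $x\in\fj$. So the hypotheses of Lemma \ref{small} hold. Fix a surjection $\pi\colon F\to B$ from a finite free $R$-module $F$.

\begin{lem}\label{section}
For some $n\geq1$ there is an $R$-linear map $\sigma\colon\fj^n\to F$ with $\pi(\sigma(y))=y$ for all $y\in\fj^n$.
\end{lem}

\begin{proof}
Put $Q=\Ker\pi$ and $H=\Ext^1_R(B,Q)$. This is a finitely generated $B$-module through the first argument. We claim that it is killed by a power of $\fj$.

Let $\fq\in\Spec(B)$ with $\fj\not\subseteq\fq$, let $\fp$ be its image in $\Spec(R)$, and let $\hat R$ be the completion of $R_\fp$. The ring $\hat R\otimes_RB$ is the product of the completed local rings of $B$ at the primes over $\fp$. The factor $\hat B_\fq$ is a completed local ring of $C$, so it is finite \'etale, and hence free, over $\hat R$. By flat base change,
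\[
\hat B_\fq\otimes_BH\simeq\Ext^1_{\hat R}(\hat B_\fq,\hat R\otimes_RQ)=0 .
\]
Thus $H_\fq=0$ for all such $\fq$, and $\fj^tH=0$ for some $t$.

It follows that the extension $0\to Q\to F\to B\to0$ splits after pullback along multiplication by any $x\in\fj^t$. In other words, there is an $R$-linear map $\sigma_x\colon B\to F$ with $\pi(\sigma_x(y))=xy$ for all $y\in B$. As $\fj^tC=C$, we can write $1=\sum_ix_iz_i$ with $x_i\in\fj^t$ and $z_i\in C$. Choose $n\geq 1$ with $\fj^nz_i\subseteq B$ for all $i$. Then $\sigma(y)=\sum_i\sigma_{x_i}(z_iy)$ has the required property.
\end{proof}

\subsection{Realization of \'etale algebras}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $C=0$, take $A=R$, so assume $C\neq0$. An \'etale algebra is obtained by base change from an \'etale algebra over a finitely generated ring \cite[Tag 00U2]{St}, and the assertion is stable under base change. So we may assume that $R$ is noetherian. We take $B,\fj,F,\pi$ as above, then $n$ and $\sigma$ from Lemma \ref{section}, and then $M=B^r$ from Lemma \ref{small} for this $n$.

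Let $N=F^r$. Applying $\pi$ and $\sigma$ to each coordinate, we get $R$-linear maps $\pi\colon N\to M$ and $\sigma\colon\fj^nM\to N$. By Lemma \ref{small}(a) we can define
\begin{equation}\label{transfer}
xy=\sigma\big(\pi(x)*\pi(y)\big)\qquad(x,y\in N).
\end{equation}
Then $\pi(xy)=\pi(x)*\pi(y)$. Hence both $(xy)z$ and $x(yz)$ are equal to $\sigma(\pi(x)*\pi(y)*\pi(z))$, and the product is associative. Put $A=R\oplus N$. This is a finite free $R$-algebra.

Let $k$ be a field over $R$. We first describe $k\oplus M^k$, where $M^k=k\otimes_RM$. The artinian ring $B^k$ decomposes as $C^k\times B'$, with $\fj B'$ nilpotent. Accordingly,
\[
M^k=(C^k\otimes_BM)\times(B'\otimes_BM).
\]
By Lemma \ref{small}(b), the first factor has an identity and is the direct sum of the central subalgebra $C^k$ and a nilpotent ideal. As $C^k$ is a product of fields, this factor is a product of local algebras with semisimple quotient $C^k$. The second factor is nilpotent by Lemma \ref{small}(a). Therefore
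\[
k\oplus M^k\simeq\big(k\oplus(B'\otimes_BM)\big)\times(C^k\otimes_BM)
\]
is a product of local algebras with semisimple quotient $k\times C^k$.

The map $\pi$ induces a surjection of algebras $A^k\to k\oplus M^k$. Let $D\subseteq N^k$ be its kernel. By \eqref{transfer} the multiplication of $N$ factors through $\pi\otimes\pi\colon N\otimes_RN\to M\otimes_RM$, and this persists after base change. So $DN^k=N^kD=0$. In particular $D^2=0$, and $A^k$ also has semisimple quotient $k\times C^k$.

It remains to see that the central idempotents of $k\oplus M^k$ lift to central idempotents of $A^k$. Replacing an idempotent by its complement if necessary, we may assume that it lies in $M^k$. Lift it to an idempotent $e\in N^k$. For $y\in A^k$ we have $ey-ye\in D$, so
\[
e(ey-ye)=0=(ey-ye)e .
\]
This says that $ey=eye=ye$, so $e$ is central. Thus $A^k$ has as many blocks as simple modules, and its blocks are local. Taking $k$ algebraically closed, we get $b_A=1+d_C$.
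\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}(c)]
Let $Y$ be an affine locally closed subset and let $\mathfrak a=(h_1,\dots,h_r)$ be the radical ideal of its closure $\overline Y$. The coordinate ring of $Y$ is \'etale over $R/\mathfrak a$. \'Etale algebras lift along surjections of rings \cite[Tag 04D1]{St}, so this ring is of the form $C_0/\mathfrak aC_0$ with $C_0$ \'etale over $R$. Put
\[
C=C_0\times\prod_{i=1}^r(R_{h_i}\times R_{h_i}).
\]
Then $d_C$ equals $1$ on $Y$, equals $0$ on $\overline Y\setminus Y$, and is at least $2$ outside $\overline Y$. Now apply Theorem \ref{main}(b).
\end{proof}

\begin{rem}\label{plane}
A stratification with affine strata need not be a block number stratification. Let $R=\mathbb C[x,y]$, and let $C$ be an \'etale $R$-algebra such that $d_C$ is constant on $\{x\neq0\}$. Then $\Spec(C)$ is finite over this set, whose connected finite \'etale covers are given by $z^e=x$. By Zariski's main theorem, each connected component of $\Spec(C)$ is an open subset of some $\Spec(\mathbb C[z,y])$ containing $\{z\neq0\}$. Being affine, it contains either all or none of the line $\{z=0\}$. So $d_C$ is constant on $\{x=0\}$. Hence no algebra has the three strata $\{x\neq0\}$, $\{x=0,\ y\neq0\}$ and $\{(0,0)\}$.
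\end{rem}

\section{Block divisors and atomic block structures}

\standing{In this section, $R$ is a domain with fraction field $K$.}

\subsection{Two blocks}\label{two}
Let $U\subseteq\Spec(R)$ be a non-empty affine open subset with coordinate ring $C$, and let $\fj\subseteq R$ be a finitely generated ideal defining its complement. We apply Lemma \ref{small} with $B=R$ and $n=1$, and put $A_U=R\oplus M$. This finite free algebra has two characters $\chi_0,\chi_1\colon A_U\to R$, given on $M$ by $0$ and by $\chi$. The lemma describes $A_U^k$ for any field $k\supseteq\rk(\fp)$:
\begin{itemize}
\item If $\fp\in U$, it is a product of two local algebras, whose residue maps to $k$ are $\chi_0$ and $\chi_1$.
\item If $\fp\notin U$, it is local, and $\chi_0=\chi_1$ is its residue map to $k$.
\end{itemize}

The generic fiber of $A_U$ is usually not semisimple. This can be repaired without changing the blocks.

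\begin{lem}\label{semisimple}
Let $R$ be normal and let $A$ be a finite free $R$-algebra such that all simple $A^K$-modules are one-dimensional. Then $A$ is a subalgebra of a finite free $R$-algebra $A'$ such that $A'^K$ is split semisimple, has the same block idempotents as $A^K$, and $\Bl_{A'}(\fp)=\Bl_A(\fp)$ for all $\fp$.
\end{lem}

\begin{proof}
Let $A_i$ be the blocks of $A^K$. Embed $A^K$ into $S=\prod_i\End_K(A_i)$ by left multiplication. The composition factors of the $A^K$-bimodule $S/A^K$ are one-dimensional. On each of them $A$ acts from either side by a character, whose values are integral over $R$ and so lie in $R$. Hence there are $q_1,\dots,q_l\in S$, forming a basis modulo $A^K$, such that
\[
aq_j,\ q_ja\ \in\ Rq_j+\sum_{i<j}Kq_i+A^K\qquad(a\in A).
\]
Multiplying $q_1,q_2,\dots$ in turn by suitable non-zero elements of $R$, we arrange that $aq_j$ and $q_ja$ lie in $A+\sum_{i\leq j}Rq_i$ for all $a\in A$. Now choose $0\neq h\in R$ with $hq_iq_j\in A+\sum_tRq_t$ for all $i,j$. Then $A'=A\oplus\bigoplus_jRhq_j$ is a subalgebra of $S$ with $A'^K=S$. Since $A'_\fp\cap A^K=A_\fp$, the sets $U_J$ of Proposition \ref{normal} are the same for $A$ and $A'$.
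\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
By Theorem \ref{strata}(a), $b_A$ takes its maximum at the generic point, and $\BlGen(A)$ is open and affine. Conversely, $\BlGen(A_U)=U$. If $R$ is normal, we apply Lemma \ref{semisimple} to $A_U$.
\end{proof}

\subsection{Several blocks}

\begin{proof}[Proof of Theorem \ref{data}]
Let $(I,(\mathscr P_Z))$ be an atomic datum such that each $Z$ with non-discrete $\mathscr P_Z$ has affine complement. Consider the finitely many triples $\alpha=(Z,i,j)$, where $i\neq j$ lie in the same member of $\mathscr P_Z$. Let $A_\alpha$ be the algebra of \S\ref{two} for the complement of $Z$.

Let $P_\alpha=Ru_\alpha\oplus Rv_\alpha$ be the following bimodule. On the left, $A_\alpha$ acts on $u_\alpha$ through $\chi_0$ and on $v_\alpha$ through $\chi_1$. On the right, the product algebra $R^I$ acts on $u_\alpha$ through its $i$-th coordinate and on $v_\alpha$ through its $j$-th coordinate. Put
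\[
A=\begin{pmatrix}\prod_\alpha A_\alpha&\bigoplus_\alpha P_\alpha\\0&R^I\end{pmatrix}.
\]
This algebra is finite free, and all simple modules of its fibers are one-dimensional.

A central idempotent of $A(\fp)$ is diagonal. It consists of the indicator function $1_J$ of a subset $J\subseteq I$ and of central idempotents $e_\alpha\in A_\alpha(\fp)$, subject to
\[
\chi_0(e_\alpha)=1_J(i),\qquad\chi_1(e_\alpha)=1_J(j)\qquad\text{for each }\alpha=(Z,i,j).
\]
If $\fp\notin Z$, these equations have exactly one solution $e_\alpha$. If $\fp\in Z$, they have exactly one solution when $1_J(i)=1_J(j)$, and none otherwise. So the central idempotents of $A(\fp)$ correspond to those $J$ which are unions of members of $\mathscr P_Z$ for all $Z\ni\fp$.

For $\fp=(0)$ this indexes the blocks of $A^K$ by $I$, in such a way that $c_J$ has lower right entry $1_J$. For the generic point of $Z$ it then gives $\Bl_A(Z)=\mathscr P_Z$, by Proposition \ref{normal}. Lemma \ref{semisimple} makes the generic fiber split semisimple. This proves the first assertion, and with it one direction of the second.

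Conversely, let $Z$ be a prime divisor. Consider the datum on $I=\{1,2\}$ which is non-discrete only at $Z$. If $A$ realizes it, then $\BlEx(A)=Z$ by Proposition \ref{atomic}. So $Z$ has affine complement by Theorem \ref{divisor}.
\end{proof}

An atomic datum predicts the sets $U_J$: the complement of $U_J$ is the union of those $Z$ for which $J$ is not a union of members of $\mathscr P_Z$. By Proposition \ref{normal}, these sets must be affine if the datum is realized. For two blocks this is sufficient, by \S\ref{two}. For three blocks it is not, even if all the $U_J$ are principal open sets.

\begin{ex}\label{obstruction}
Let $R$ be the ring of \S\ref{cone} and let $I=\{1,2,3\}$. We merge $1$ with $3$ along $P_0$, $2$ with $3$ along $Q_0$, and $1$ with $2$ along $P_1$ and $Q_1$. All other partitions are discrete. The predicted sets are
\[
U_{\{1\}}=\mathsf D(x_0x_1y_1^2),\qquad U_{\{2\}}=\mathsf D(x_1^2y_0y_1),\qquad U_{\{3\}}=\mathsf D(x_0y_0),
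\]
and the remaining $U_J$ are equal to one of these or to $\Spec(R)$.

Suppose that $A$ realizes this datum, and let $\varphi\colon A\to R$ be linear. Each $\varphi(c_i)\in K$ is regular on $U_{\{i\}}$. So it is a $k$-linear combination of Laurent monomials $x_0^\alpha x_1^\beta y_0^\gamma y_1^\delta$ with $\alpha+\beta=\gamma+\delta$. These monomials have $\gamma\geq0$ for $i=1$, $\alpha\geq0$ for $i=2$, and $\beta,\delta\geq0$ for $i=3$. The relation
\[
\varphi(c_3)=\varphi(1)-\varphi(c_1)-\varphi(c_2)
\]
shows that each monomial of $\varphi(c_3)$ also has $\alpha\geq0$ or $\gamma\geq0$. In either case $\alpha+\beta=\gamma+\delta\geq0$.

Now substitute $x_0=x_1=t$ and $y_0=y_1=1$. This maps $R$ to $k[t]$, and by the above it maps every $\varphi(c_3)$ to $k[t]$. As $A$ is projective, $c_3$ specializes to a central idempotent $e\in A^{k[t]}$. The rank of multiplication by $c_3$ is constant on the open set $\mathsf D(x_0x_1y_0y_1)$, which contains the image of $\{t\neq0\}$. So the rank of multiplication by $e$ lies strictly between $0$ and the rank of $A$, and this remains so at $t=0$. Hence the fiber of $A$ at the vertex has at least two blocks. But the vertex lies on all four planes, so by Proposition \ref{atomic} this fiber has only one block. Thus the datum is not realized.
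\end{ex}

\section{Blocks and decomposition matrices}

\standing{In this section, $R$ is a noetherian normal domain.}

\begin{proof}[Proof of Theorem \ref{dec}]
The conditions are necessary by Theorem \ref{divisor} and the results of Thiel recalled in the introduction. Conversely, let $\emptyset\neq W\subseteq U$ be open with $U$ affine. Choose $m\geq2$ and a linear form $h\colon R^m\to R$ whose image defines the complement of $W$. The product
\[
vv'=h(v')v
\]
on $R^m$ is associative. Let $A'=R\oplus R^m$. It has two characters, given on $R^m$ by $0$ and by $h$.

Let $k=\rk(\fp)$. If $\fp\notin W$, the product on $k^m$ is zero. So $A'(\fp)$ is local and the two characters agree. If $\fp\in W$, choose $e\in k^m$ with $h(e)=1$. The kernel of $h$ on $k^m$ is an ideal of square zero with quotient $k\times k$. So $A'(\fp)$ has two simple modules, given by the two characters. Since $m\geq2$, this kernel contains some $x\neq0$. We have $xe=x$ and $ex=0$, so $x$ is a non-zero element of $(1-e)A'(\fp)e$, and the two simple modules lie in the same block. Thus every fiber of $A'$ is split and has exactly one block.

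Put $A=A_U\times A'$. This algebra has split fibers, and $\BlGen(A)=U$. It has four characters with values in $R$. They give the simple $A^K$-modules, and their reductions give all simple modules of each fiber. The decomposition map sends each character to its reduction. So it induces a bijection between simple modules exactly where the four reductions are distinct. The two characters of $A_U$ stay distinct exactly on $U$, and those of $A'$ exactly on $W$. Hence $\DecGen(A)=U\cap W=W$.
\end{proof}

\end{document}
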